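\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\mathbf{f}}

\begin{document}
\title[Monotone families with several parameters]
{Triangulations of monotone families: several parameters and the optimal number of models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact set definable in an o-minimal structure over $\Real$, and let $\{S_\delta\}$ be a definable family of subsets of $K$ which grows as each of the parameters $\delta_1,\dots,\delta_k$ decreases to $0$. For $k=1$ and $\dim K\le 2$, Basu, Gabrielov and Vorobjov triangulated $K$ so that on each simplex the family is topologically equivalent to a model family. We construct such a triangulation for every $k$ and in every dimension. The models on an $m$-simplex are piecewise linear and are indexed by the order ideals of $\{1,\dots,2^m\}^k$, and one homeomorphism of $K$ realizes all the equivalences. For $k=1$ there are $2^m+1$ models, and we prove that no shorter list of families satisfying the basic conditions is sufficient. For $k=1$ and $\dim K=3$ we also obtain regular cells, which settles the triangulation conjecture of these authors in dimension three. For $k=2$ regularity is impossible already in that dimension.
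\end{abstract}
\maketitle

\section{Introduction}

Fix an o-minimal structure over $\Real$ and a compact definable set $K\subset\Real^n$. Inequalities between vectors are understood coordinatewise. A vector $\delta\in\Real^k$ is \emph{small} if all its coordinates are positive and sufficiently small.

\begin{definition}
A definable family $\{S_\delta\}$ of subsets of $K$, given for small $\delta\in\Real^k$, is a \emph{$k$-parameter monotone family} if $\eta\le\delta$ implies $S_\delta\subset S_\eta$.
\end{definition}

All simplices below are open, and their vertices are ordered compatibly with passing to faces. A \emph{triangulation} of $K$ is a definable homeomorphism $\Phi:|C|\to K$, where $C$ is a finite complex of such simplices. Following \cite[Definition 7.1]{BGV}, families $S_\delta$ and $V_\delta$ in two $m$-simplices are \emph{topologically equivalent} if there are face-preserving homeomorphisms $h_1,h_2$ between the closed simplices, independent of $\delta$, with $S_\delta\subset h_1(V_\delta)$ and $V_\delta\subset h_2(S_\delta)$ for small $\delta$.

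For one-parameter families of compact sets, Basu, Gabrielov and Vorobjov \cite{BGV} introduced $2^m+1$ model families in the $m$-simplex, one for each lex-monotone Boolean function. They conjectured that $K$ can be triangulated so that the trace of $S_\delta$ on every simplex is a regular cell and is equivalent to a model. Their main theorem establishes this for $\dim K\le2$.

In Section~\ref{sec:models} we attach a piecewise linear $k$-parameter model to each order ideal of $\{1,\dots,2^m\}^k$. For $k=1$ these are the models of \cite{BGV}.

\begin{theorem}\label{th:main}
Let $\{S_\delta\}$ be a $k$-parameter monotone family in $K$, with $k$ and $\dim K$ arbitrary. There exist a triangulation $\Phi:|C|\to K$, a family $V_\delta\subset|C|$ whose trace on every simplex is a model family, and a definable homeomorphism $H$ of $|C|$ mapping every simplex onto itself, such that for small $\delta$
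\[
H(\Phi^{-1}(S_\delta))\subset V_\delta\quad\text{and}\quad H(V_\delta)\subset\Phi^{-1}(S_\delta).
\]
The same $\Phi$ and $H$ can be used for any finite collection of families, and $\Phi$ can be chosen compatible with finitely many given definable sets.
\end{theorem}

The sets $S_\delta$ need not be compact, and nothing is assumed about the relative sizes of the parameters.

The one-parameter models satisfy the \emph{basic conditions} (A)--(E) of \cite{BGV}, recalled in Section~\ref{sec:basic}; condition (E) is regularity. Already for $m=2$ there are other families satisfying these conditions, so one may ask whether a different choice of models would give a shorter list. It would not.

\begin{theorem}\label{th:optimal}
For every $m\ge1$ there are a compact $m$-dimensional polyhedron $K$ and a semi-algebraic one-parameter monotone family of compact subsets of $K$ with the following property. Suppose that, in some triangulation of $K$, the trace on every $m$-simplex is equivalent to a family satisfying {\rm(A)--(D)} hereditarily. Then at least $2^m+1$ of these traces are pairwise non-equivalent.
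\end{theorem}

In particular, none of the models of \cite{BGV} can be omitted.

\begin{theorem}\label{th:regular}
Let $k=1$ and let the sets $S_\delta$ be compact. The triangulation in Theorem~\ref{th:main} can be chosen so that the trace on every simplex satisfies {\rm(A)--(D)} hereditarily. If $\dim K\le3$, it can be chosen so that {\rm(E)} also holds hereditarily.
\end{theorem}

Thus the conjecture of \cite{BGV} holds in full in dimension three. We do not prove its regularity part for $\dim K\ge4$.

\subsection*{History and Motivation}

Gabrielov and Vorobjov \cite{GV} bounded the Betti numbers of definable sets by approximating them with compact sets that depend on several small parameters. The wish to remove a separability hypothesis from their theorem led to the problem of triangulating monotone families, described in \cite{BGV13}. The solution in dimension two \cite{BGV} rests on cylindrical decompositions into monotone cells. We avoid such decompositions. Instead we make the relevant functions continuous on a cube obtained by blowing up each simplex, and we control their zeros on that cube.

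\subsubsection*{Relation to other triangulation theorems}

Coordinates of the same kind on simplices appear in Valette's Lipschitz triangulations \cite{Val}. The layers of Section~\ref{sec:resolved}, which are pinched over the boundary of their bases, are a variant of Paw\l ucki's capsules \cite{Paw}. Reparametrizing their fibres to obtain Lipschitz bounds is a device familiar from the Yomdin--Gromov lemma. The scales used in Section~\ref{sec:reduction} come from the theory of $T$-convexity \cite{DL}. The two-step form of the homeomorphism $H$ is suggested by the two-dimensional construction in \cite[Theorem 7.10]{BGV}, whose extension to standard families in all dimensions was announced there.

\subsection*{Organization of the paper}

Section~\ref{sec:models} defines the models. Sections~\ref{sec:resolved} and~\ref{sec:lex} construct a triangulation adapted to finitely many definable functions. Section~\ref{sec:reduction} shows that finitely many functions control a $k$-parameter family. Theorems~\ref{th:main}, \ref{th:regular} and~\ref{th:optimal} are proved in Sections~\ref{sec:equiv}, \ref{sec:basic} and~\ref{sec:optimal} respectively. Section~\ref{sec:examples} shows that in dimension three one can obtain neither strong equivalence to the models for $k=1$, nor regularity for $k=2$.

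\section{Model families}\label{sec:models}

Let $\Delta=[v_0,\dots,v_m]$ have barycentric coordinates $t_0,\dots,t_m$. Put
\[
T_j=t_0+\dots+t_j,\qquad s_j=T_{j-1}/T_j\quad(1\le j\le m),\qquad s_0=0.
\]
The \emph{cubical coordinates} $s=(s_1,\dots,s_m)$ identify $\Delta$ with $(0,1)^m$. The inverse map extends to
\[
\beta:[0,1]^m\to\overline\Delta,\qquad t_j=(1-s_j)s_{j+1}\cdots s_m.
\]
Let $\Delta_j$ be the facet opposite to $v_j$. Its pre-image under $\beta$ is the open facet $\{s_j=1\}$ of the cube if $j\ge1$, and the open facet $\{s_1=0\}$ if $j=0$. In both cases the remaining coordinates are the cubical coordinates of $\Delta_j$.

\begin{lemma}\label{le:triangular}
For $1\le j\le m$ let $g_j(s_j;s_{j+1},\dots,s_m)$ be continuous and definable on $[0,1]\times(0,1]^{m-j}$, and an increasing homeomorphism of $[0,1]$ as a function of $s_j$. Then $s\mapsto(g_1,\dots,g_m)$ extends to a face-preserving homeomorphism of $\overline\Delta$, given on the faces by the same formulae.
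\end{lemma}

\begin{proof}
A point of $\overline\Delta$ whose first non-zero barycentric coordinate is $t_p$ is determined by $p$ and by $s_{p+1},\dots,s_m\in(0,1]$. Its face is determined by $p$ and by which of these numbers equal $1$. So the $g_j$ with $j>p$ define a face-preserving bijection. A sequence converges to such a point exactly when $s_p\to0$ and the $s_j$ with $j>p$ converge to their values at that point. Hence the bijection is continuous, and $\overline\Delta$ is compact.
\end{proof}

We will apply the lemma using the functions
\[
\chi_\rho(u)=\begin{cases}\rho u,&0\le u\le1/2,\\ \rho(1-u)+2u-1,&1/2\le u\le1.\end{cases}
\]
For $0<\rho\le1$ this is an increasing homeomorphism of $[0,1]$ with $\chi_\rho(u)\le u$, and $\chi_1$ is the identity.

For $x\in\{0,1\}^m$ let $\nu(x)=\sum_j x_j2^{j-1}$. The lex-monotone Boolean functions are the functions $\psi_N$, $0\le N\le2^m$, where $\psi_N(x)=1$ if and only if $\nu(x)<N$. On $[0,1]^m$ define
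\[
E_N(s)=\max_{\nu(x)<N}\ \min_{j:\,x_j=0}s_j\qquad(\max\emptyset=0,\ \min\emptyset=1).
\]
For $0<c\le1$, we have $E_N(s)\ge c$ exactly when $\sum_{j:\,s_j<c}2^{j-1}<N$. Writing $s'=(s_2,\dots,s_m)$ and $s''=(s_1,\dots,s_{m-1})$, we deduce
\begin{gather}
E_{2M}(s)=E_M(s'),\qquad E_{2M+1}(s)=\max\bigl(E_M(s'),\min(s_1,E_{M+1}(s'))\bigr),\label{eq:low}\\
E_M(s)=\min(s_m,E_M(s'')),\qquad E_{2^{m-1}+M}(s)=\max(s_m,E_M(s'')),\label{eq:high}
\end{gather}
where $0\le M\le2^{m-1}$ in \eqref{eq:high}.

Next define functions $F_N$ on $\Delta$ by induction on $m$. For $m=0$ let $F_0=0$ and $F_1=1$. For $m\ge1$ let $F_1=s_1\cdots s_m=t_0$, let $F_{2M}(s)=F_M(s')$, and for $M\ge1$ let
\[
F_{2M+1}(s)=\begin{cases}F_{M+1}(s'),&s_1\ge1/2,\\ F_M(s'),&s_1<1/2.\end{cases}
\]
Both $E_N$ and $F_N$ increase with $N$. The three rules are items (2), (3), (4) of \cite[Definition 6.14]{BGV} in cubical coordinates, so $\{F_N\ge\delta\}$ is the model assigned there to $\psi_N$.

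\begin{definition}
Let $I$ be an order ideal, i.e., a possibly empty downward closed subset, of $\{1,\dots,2^m\}^k$. Its \emph{model family} in $\Delta$ is
\[
V^I_\delta=\bigcup_{(N_1,\dots,N_k)\in I}\{F_{N_1}\ge\delta_1,\ \dots,\ F_{N_k}\ge\delta_k\}.
\]
\end{definition}

This is a Boolean combination of the linear inequalities $T_j\ge\delta_i$ and $T_{j-1}\ge t_j$. For $k\ge2$ we do not claim that the list is minimal.

\section{Resolved functions}\label{sec:resolved}

A \emph{lattice polynomial} is a function built from variables and the constants $0,1$ by means of $\min$ and $\max$. Whether it vanishes depends only on which variables vanish.

\begin{definition}
A definable function $f:\Delta\to[0,1]$ is \emph{resolved} if $f\circ\beta$ extends from $(0,1)^m$ to a continuous function $\hat f$ on $[0,1]^m$ having the same zeros as some lattice polynomial $P(s)$. We then write $f\approx P$.
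\end{definition}

In a barycentric subdivision we always order the vertices by decreasing dimension of the corresponding cells.

\begin{lemma}\label{le:calculus}
\begin{enumerate}[\rm(i)]
\item Let $u_i\approx P_i$ for $i=1,\dots,q$. Let $G$ be a continuous definable $[0,1]$-valued function on a closed subset of $[0,1]^q$ containing the image of $(u_1,\dots,u_q)$, having there the same zeros as a lattice polynomial $P$. Then $G(u_1,\dots,u_q)\approx P(P_1,\dots,P_q)$.
\item Let $\ell,\ell'$ be affine functions with $0\le\ell\le\ell'$ and $\ell'>0$ on a relatively open convex polytope. Then $\ell/\ell'$ is resolved on every simplex of the barycentric subdivision that lies in the open polytope.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. In (ii) assume $\ell\not\equiv0$, and let the simplex be $[b_0,\dots,b_m]$. If $\ell$ vanishes at the barycentre of a face, it vanishes on that face. So there is $a$ such that $\ell(b_i)>0$ exactly for $i\le a$. The functions $t_i/T_a$, $i\le a$, are non-negative polynomials on the cube with sum $1$. Hence $\ell/T_a$ is a positive polynomial on the closed cube. The same holds for $\ell'/T_{a'}$ with some $a'\ge a$. Thus $\ell/\ell'$ is the product of $s_{a+1}\cdots s_{a'}$ and a positive continuous function.
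\end{proof}

\begin{theorem}\label{th:resolve}
For definable functions $f_1,\dots,f_r:K\to[0,1]$ there is a triangulation $\Phi$ of $K$ such that every $f_i\circ\Phi$ is resolved on every simplex.
\end{theorem}

A resolved indicator function is constant, so the theorem includes compatibility with definable subsets.

We prepare the proof with three lemmas. They use the definable Tietze extension theorem \cite[Chapter 8]{Dries} and the following consequence of stratification \cite[Chapter 4]{Dries}. Given a finite definable partition of a set $U$, there is a \emph{filtration} $U=B_0\supset\dots\supset B_q=\emptyset$ by relatively closed definable sets such that each $B_l\setminus B_{l+1}$ is non-empty and lies in one member of the partition.

Extend $f=(f_1,\dots,f_r)$ by zero to $\Real^n$, and let $B\subset\Real^{n-1}$ be a compact cube. A \emph{stack} is a sequence $\xi_0\le\dots\le\xi_p$ of continuous definable functions on $B$. Its $j$-th \emph{layer} has \emph{thickness} $\eps=\xi_j-\xi_{j-1}$ and \emph{base} $U=\{\eps>0\}$. The layer carries a \emph{chart}, i.e., a definable homeomorphism
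\[
\Theta:U\times[0,1]\to\{(x,y)\mid x\in U,\ \xi_{j-1}(x)\le y\le\xi_j(x)\}
\]
which preserves $x$ and increases on each fibre. We write $\f(x,\tau)=f(\Theta(x,\tau))$ for $0<\tau<1$, and define $\f(x,0)$ and $\f(x,1)$ as one-sided limits. The layer is \emph{admissible} if $\f$ is continuous on $U\times(0,1)$, and each component of each $\f(x,\cdot)$ vanishes on $(0,1)$ either identically or nowhere.

A layer can be \emph{cut} along continuous definable functions $0=\eta_0\le\dots\le\eta_q=1$ on $U$. Indeed, the last coordinate of $\Theta(x,\eta_l(x))$ is squeezed between $\xi_{j-1}$ and $\xi_j$, so its extension by $\xi_j$ outside $U$ is continuous on $B$. The new layers get the charts $\Theta(x,(1-\tau)\eta_l(x)+\tau\eta_{l+1}(x))$. Cutting, like changing the chart, preserves admissibility and does not affect other layers.

\begin{lemma}\label{le:extend}
An admissible layer can be cut into layers in each of which $\f$ is continuous on $U\times[0,1]$.
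\end{lemma}

\begin{proof}
Cutting at $1/2$ and using symmetry, assume that $\f$ is continuous on $U\times(0,1]$. A bounded fibrewise continuous definable map is continuous over each member of some finite definable partition of the base \cite[Chapter 6, \S2]{Dries}. So there is a filtration of $U$ with $\f$ continuous on every $C_l\times[0,1]$, where $C_l=B_l\setminus B_{l+1}$. Starting from $\eta_q=1$, we construct by descending induction continuous functions $\eta_l\le\eta_{l+1}$ vanishing on $B_l$.

The set $C_l$ is closed in $U'=U\setminus B_{l+1}$. Extend $\f$ from $C_l\times[0,1]$ to a continuous definable map $G$ on $U'\times[0,1]$, and put
\[
w(x)=\sup\bigl(\{0\}\cup\{\tau\in(0,1]\mid |\f(x,\tau)-G(x,\tau)|\ge\tau\}\bigr).
\]
The map $\f-G$ is continuous for $\tau>0$ and vanishes over $C_l$. Hence $w=0$ on $C_l$, and $w$ tends to $0$ at each point of $C_l$. Set $\eta=0$ on $C_l$, and elsewhere in $U'$ set
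\[
\eta(x)=\sup_{x'\in U'}\Bigl(w(x')-\frac{|x-x'|}{\operatorname{dist}(x,C_l)}\Bigr).
\]
Then $\eta\ge w$, and $\eta$ is continuous off $C_l$. It is continuous at points of $C_l$ too, since only $x'$ with $|x-x'|<\operatorname{dist}(x,C_l)$ give positive terms. Let $\eta_l=\min(\eta,\eta_{l+1})$ on $U'$ and $\eta_l=0$ on $B_{l+1}$. This function is continuous on $U$ and vanishes on $B_l$.

Wherever $\eta_l(x)<\tau\le\eta_{l+1}(x)$ we have $x\in U'$ and $\tau>w(x)$, so $|\f-G|<\tau$. Therefore $\f$ extends continuously from this set to its closure over $\{\eta_l<\eta_{l+1}\}$, with the value $G(x,0)$ at points where $\tau=0$.
\end{proof}

\begin{lemma}\label{le:lipschitz}
If $\f$ is continuous on $U\times[0,1]$, then after a change of chart it is also Lipschitz in $\tau$, uniformly in $x$.
\end{lemma}

\begin{proof}
Let $\lambda(x,\tau)$ be the sum of $\tau$ and the total variations on $[0,\tau]$ of the components of $\f(x,\cdot)$. These components have boundedly many intervals of monotonicity. So each variation is a maximum over partitions with a fixed number of points, and $\lambda$ is definable, continuous and bounded. Take $\lambda(x,\tau)/\lambda(x,1)$ as the new fibre coordinate.
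\end{proof}

\begin{proposition}\label{pr:limits}
Let $\f:U\times[0,1]\to[0,1]^r$ be definable and uniformly Lipschitz in $\tau$. There are a compact definable set $Q$, a continuous definable map $G:Q\times[0,1]\to[0,1]^r$, and a definable map $h:U\to Q$ with $\f(x,\tau)=G(h(x),\tau)$.
\end{proposition}

\begin{proof}
The Hausdorff limits of a bounded definable family of compact sets form a definable family \cite{LS,Limit}. Applying this to graphs, we see that the uniform limits of the maps $\f(x,\cdot)$ form a definable metric space under the supremum norm. It is compact by the Arzel\`a--Ascoli theorem. By \cite{Wal}, a definable metric space either has an infinite definable discrete subspace, or is definably homeomorphic to a definable set $Q$ with the Euclidean topology. Infinite definable sets are uncountable, so compactness excludes the first case. Let $G$ be the evaluation map.
\end{proof}

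A \emph{break point} of a continuous map $g:[0,1]\to[0,1]^r$ is a point of $(0,1)$ lying in the boundary of the zero set of some component of $g$.

\begin{lemma}\label{le:break}
Suppose that in an admissible layer $\f$ is continuous on $U\times[0,1]$ and uniformly Lipschitz in $\tau$. The layer can be cut so that, in each new layer, no uniform limit of maps $\f(x,\cdot)$ has a break point.
\end{lemma}

\begin{proof}
Say that a tuple $\zeta$ of definable functions $U\to[0,1]$ \emph{serves} $Y\subset U$ if, whenever $x_i\in Y$, $\f(x_i,\cdot)\to g$ uniformly, and $\zeta(x_i)\to z$, every break point of $g$ is a coordinate of $z$. This property survives enlarging the tuple, and a tuple serving two sets serves their union.

Take $Q,G,h$ from Proposition~\ref{pr:limits}. Partition $Q$ into cells over which the break points of $G(q,\cdot)$ are given by continuous functions. Extend each such function continuously to an open subset of $Q$ in which its cell is closed, and then by zero to $Q$. The extension is continuous at the points of the cell. Since $Q$ is compact, the compositions of these extensions with $h$ form a tuple $\zeta$ serving $U$.

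We now replace $\zeta$ by a continuous tuple. Choose a filtration of $U$ with $\zeta$ continuous on each $B_l\setminus B_{l+1}$. Suppose that a continuous tuple $\zeta'$ serves $B_{l+1}$. Let $W$ be the set of $x\in U$ for which some $x'\in B_{l+1}$ satisfies
\[
\|\f(x,\cdot)-\f(x',\cdot)\|+|\zeta'(x)-\zeta'(x')|<\eps(x).
\]
This is an open neighbourhood of $B_{l+1}$, and $\zeta'$ serves it. To see this, we may assume that $x_i\in W$ converge to $x\in B$. If $x\in U$, then $g=\f(x,\cdot)$ has no break points, by admissibility. Otherwise $\eps(x_i)\to0$, and the corresponding points $x_i'\in B_{l+1}$ give the same limits $g$ and $z$.

The set $B_l\setminus W$ is closed in $U$. Extend $\zeta$ from it continuously to $U$ and append the result to $\zeta'$. The new tuple serves $B_l$. By descending induction, some continuous tuple serves $U$.

Sort its values in increasing order at each point, and cut along the resulting functions. A limit map in a new layer is an affinely reparametrized restriction of some $g$ to a possibly degenerate interval between consecutive numbers among $0,1$ and the coordinates of $z$. Hence it has no break points.
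\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:resolve}]
We use induction on $n$, the case $n=0$ being trivial. Include the indicator of $K$ among the $f_i$. There is a compact definable set $\Sigma$ of dimension less than $n$ such that, on each component of its complement, every $f_i$ is continuous and either positive or zero. After a linear change of coordinates, $\Sigma$ has finite vertical fibres.

As in the proof of the triangulation theorem \cite[Chapter 8, \S2]{Dries}, $\Sigma$ is covered by finitely many graphs of continuous definable functions on a large cube $B$. (Over each simplex of a suitable triangulation of $B$, the branches of $\Sigma$ have finite connected cluster sets, so they extend to the closed simplex and then to $B$.) Sorting these functions and adding two constants, we get a stack which encloses $K$ and has admissible layers. Apply Lemmas~\ref{le:extend}, \ref{le:lipschitz} and~\ref{le:break}. For each resulting layer take $Q,G,h$ from Proposition~\ref{pr:limits}, with $Q$ inside a unit cube.

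Apply the inductive hypothesis on $B$ to the functions $f_i(x,\xi_j(x))$ and, for every layer, to its rescaled thickness and to the components of $h$, $\f(\cdot,0)$, $\f(\cdot,1)$, $\f(\cdot,1/2)$, extended by zero. Identify $B$ with the resulting complex.

Let $\eps_j$ be the thickness of the $j$-th layer. If it is positive on a simplex, then, being resolved and continuous, it is positive at the first vertex $\beta(1,\dots,1)$. Hence the function $d_j$ which is affine on simplices and agrees with $\eps_j$ at the vertices has the same zeros as $\eps_j$. Put $y_0=0$ and $y_j=d_1+\dots+d_j$. Over the simplices of $B$, the graphs of the $y_j$ and the bands between them form a complex of convex polytopes. Map the graph of $y_j$ to the graph of $\xi_j$, and map the bands by
\[
(x,y)\mapsto\Theta_j(x,\tau),\qquad \tau=(y-y_{j-1}(x))/d_j(x).
\]
This is a continuous bijection, hence a homeomorphism, onto $\{\xi_0\le y\le\xi_p\}$. We claim that the barycentric subdivision of the complex resolves all the $f_i$.

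Consider a band over a simplex with cubical coordinates $s$. On it $f$ equals $G(\hat h(s),\tau)$, which is continuous for $s$ in the closed cube and $0\le\tau\le1$. For each such $s$, by Lemma~\ref{le:break}, the $i$-th component is either identically zero or positive for $0<\tau<1$. So it has the same zeros as
\[
\max\bigl(\min(P_0,1-\tau),\ \min(P_1,\tau),\ \min(P_{1/2},\tau,1-\tau)\bigr),
\]
where $P_c(s)$ is the lattice polynomial of the $i$-th component of $\f(\cdot,c)$. The functions $s_j$, $\tau$ and $1-\tau$ are ratios of affine functions on the band, so Lemma~\ref{le:calculus} applies. It applies in the same way to the graph cells. Finally, $K$ corresponds to a subcomplex, since its indicator is resolved.
\end{proof}

\section{Lexicographic refinement}\label{sec:lex}

\begin{theorem}\label{th:lex}
In Theorem~\ref{th:resolve} one can require that, on each simplex, every $f_i\circ\Phi\approx E_N$ for some $N$ depending on $i$ and on the simplex.
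\end{theorem}

\begin{proof}
Let $d=\dim K$. By Lemma~\ref{le:calculus}, the functions stay resolved after a barycentric subdivision. So assume that the vertices have \emph{colours} in $\{0,\dots,d\}$, strictly increasing along each simplex. For a simplex $[v_0,\dots,v_m]$ and $c\ge1$, let $a$ be the last index of a vertex of colour less than $c$, or $0$ if there is none. Say that $f$ is \emph{$c$-lexicographic} on the simplex if
\[
f\approx s_m\diamond_m\bigl(\cdots\bigl(s_{a+1}\diamond_{a+1}P(s_1,\dots,s_a)\bigr)\cdots\bigr),
\]
where each $\diamond_j$ is $\min$ or $\max$ and $P$ is a lattice polynomial. Resolved functions are $(d+1)$-lexicographic. By \eqref{eq:high}, a $1$-lexicographic function satisfies $f\approx E_N$. It remains to pass from $c+1$ to $c$.

Write every simplex as a join $\alpha*\gamma$, where $\alpha=[v_0,\dots,v_a]$ has colours less than $c$ and $\gamma$ has colours at least $c$. Either factor may be empty. Cut each $\alpha$ by the hyperplanes $s_j=1/2$, $1\le j\le a$; these cuts agree on common faces. Subdivide the resulting cells barycentrically, give the barycentre of an $e$-dimensional cell the colour $c-1-e$, and extend the subdivision by joins. On a new simplex $\alpha'*\gamma\subset\alpha*\gamma$ the coordinates attached to vertices of $\gamma$ are unchanged. The old $s_1,\dots,s_a$ are resolved functions of the coordinates of $\alpha'$, and so is $2s_j-1$ when it is positive on $\alpha'$, by Lemma~\ref{le:calculus}(ii).

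Define a homeomorphism $\Psi$ of the old complex as follows. If $\alpha\ne\emptyset$ and $v_{a+1}$ has colour $c$, put $\rho=s_{a+1}$, replace $s_j$ by $\chi_\rho(s_j)$ for $j\le a$, and keep the other coordinates. On all other simplices $\Psi$ is the identity. By Lemma~\ref{le:triangular}, and since $\chi_1$ is the identity, these maps fit together. Use $\Phi\circ\Psi$ with the subdivided complex.

On the simplices of the second kind the functions are $c$-lexicographic, by Lemma~\ref{le:calculus}(i). On a new simplex inside one of the first kind, the formula for $\chi_\rho$ gives
\[
\chi_\rho(s_j)\approx\min(\rho,P')\quad\text{or}\quad\chi_\rho(s_j)\approx\max(\rho,P'),
\]
with $P'$ a lattice polynomial in the coordinates of $\alpha'$. Functions of these two forms include $0$, $1$ and $\rho$. They are closed under $\min$ and $\max$, by distributivity and because $\min(\rho,P')\le\rho\le\max(\rho,P'')$. So after the substitution the expression $\rho\diamond_{a+1}P(s_1,\dots,s_a)$, and indeed any lattice polynomial in $s_1,\dots,s_a,\rho$, takes one of these forms. The outer operations are unchanged. Hence the functions are $c$-lexicographic.
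\end{proof}

\section{Monotone families and finitely many functions}\label{sec:reduction}

A \emph{gauge} is a continuous, strictly increasing, definable function $\varphi:[0,1]\to[0,1]$ with $\varphi(t)\le t$. It acts on vectors coordinatewise. Minima and compositions of gauges are gauges, and every non-decreasing definable function $(0,1]\to(0,1]$ majorizes a gauge. Replacing each $\delta_i$ by $\min(\delta_i,c)$ for a small $c$, we assume that $S_\delta$ is defined and monotone on all of $(0,1]^k$.

\begin{proposition}\label{pr:corners}
There are definable maps $a^1,\dots,a^p:K\to[0,1]^k$ and a gauge $\varphi$ such that, for $x\in K$ and $\delta\in(0,1]^k$:
\begin{enumerate}[\rm(i)]
\item if $\delta\le a^l(x)$ for some $l$, then $x\in S_\delta$;
\item if $x\in S_\delta$, then $\varphi(\delta)\le a^l(x)$ for some $l$.
\end{enumerate}
\end{proposition}

For the proof we pass to a sufficiently saturated, strongly homogeneous elementary extension $\mathcal N$ of our structure. Gauges are still defined over $\Real$. For $u,v\in(0,1]\subset\mathcal N$, write $u\ll v$ if $u<\varphi(v)$ for all gauges $\varphi$. The relation ``neither $u\ll v$ nor $v\ll u$'' is an equivalence relation with convex classes, which we call \emph{scales}. Independence refers to definable closure.

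\begin{lemma}\label{le:scales}
If $1\gg u_1\gg\dots\gg u_q$, then $u_1,\dots,u_q$ are independent over $\Real$.
\end{lemma}

\begin{proof}
Put $u_0=1$. The tuple lies in every set $R^q_\varphi=\{0<u_i\le\varphi(u_{i-1}),\ 1\le i\le q\}$. We show by induction on $q$ that a definable $Y\subset\Real^q$ with $\dim Y<q$ misses some $R^q_\varphi$. By the inductive hypothesis, over some $R^{q-1}_\varphi$ the fibres of $Y$ are finite, and the least positive point $g$ of the fibre, capped at $1$, is continuous. The sets $R^{q-1}_\varphi\cap\{u_{q-1}\ge t\}$ are compact. So $g>\varphi'(u_{q-1})$ for some gauge $\varphi'$, and $\min(\varphi,\varphi')$ is as required.
\end{proof}

Let $x\in\mathcal N^n$, and let $M$ be the definable closure of $\Real$ and $x$. By the lemma, $M$ meets only finitely many scales. Therefore every scale missing $M$ lies in a \emph{gap}
\[
\mathcal G_v=\{c\mid 0<c\ll v,\ \text{and $c>u$ for all $u\in M$ with $0<u\ll v$}\},\qquad v\in M\cap(0,1].
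\]
A gap is a convex union of scales missing $M$. Its elements realize one cut, hence one type, over $M$. By saturation, between $c\ll v$ there is $c'$ with $c\ll c'\ll v$, so a gap contains infinitely many scales.

\begin{lemma}\label{le:gaps}
Elements $c_1,\dots,c_q$ of distinct gaps are independent over $M$.
\end{lemma}

\begin{proof}
The group $\operatorname{Aut}(\mathcal N/M)$ acts on the scales missing $M$ with infinite orbits. For such an action, any finite set can be moved off any other finite set (P.~M.~Neumann's lemma \cite{Neu}). So there are $n+1$ conjugates of the tuple whose $(n+1)q$ entries lie in distinct scales. These entries are independent over $\Real$ by Lemma~\ref{le:scales}. If the tuple were dependent over $M$, their dimension over $\Real$ would be at most $n+(n+1)(q-1)<(n+1)q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:corners}]
Suppose the proposition fails. By saturation there are $x$ and $\delta$ in $\mathcal N$ with $x\in S_\delta$, such that $\varphi(\delta)\not\le a(x)$ for every gauge $\varphi$ and every $\Real$-definable map $a$ satisfying (i). Let $M$ be as above. It suffices to find $b\in M^k\cap(0,1]^k$ and a gauge $\varphi$ with $x\in S_b$ and $\varphi(\delta)\le b$. Indeed, then $b=a(x)$ for an $\Real$-definable map $a$, and redefining $a$ as $0$ wherever (i) fails gives a contradiction.

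If the scale of $\delta_i$ meets $M$, choose $b_i\le\delta_i$ in $M$ and in that scale. Let $\mathcal G_{v_1},\dots,\mathcal G_{v_q}$ be the distinct gaps containing the other coordinates, and let $\mathcal G$ be their product. For $c\in(0,1]^q$ define $\delta(c)$ to have $i$-th coordinate $b_i$ in the first case, and $c_j$ if $\delta_i\in\mathcal G_{v_j}$. The set $D=\{c\mid x\in S_{\delta(c)}\}$ is definable over $M$. By monotonicity it meets $\mathcal G$: take for $c_j$ the least $\delta_i$ in $\mathcal G_{v_j}$. The boundary of $D$ has dimension less than $q$, so it misses $\mathcal G$ by Lemma~\ref{le:gaps}. Since $\mathcal G$ is convex, $\mathcal G\subset D$.

Suppose that $(\varphi(v_1),\dots,\varphi(v_q))\notin D$ for every gauge $\varphi$. Then these points show that the conditions $c\notin D$ and $c\in\mathcal G$ are finitely satisfiable, which is impossible. So some $c=(\varphi(v_1),\dots,\varphi(v_q))$ lies in $D$. The point $b=\delta(c)$ lies in $M^k$, and the scale of each $b_i$ is at least that of $\delta_i$, as required.
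\end{proof}

\section{Topological equivalence}\label{sec:equiv}

On each simplex define
\[
\Gamma(s)=\bigl(\chi_{\rho_1}^{-1}(s_1),\dots,\chi_{\rho_m}^{-1}(s_m)\bigr),\qquad\rho_j=\min(1,s_{j+1},\dots,s_m).
\]
Then $\Gamma(s)\ge s$. On a facet this formula reduces to the formula for that facet. By Lemma~\ref{le:triangular}, $\Gamma$ defines a homeomorphism of any complex, preserving all simplices. The same is true of $s\mapsto\kappa(s)$ for any increasing definable homeomorphism $\kappa$ of $[0,1]$.

\begin{lemma}\label{le:compare}
If $d\ge\max(m,1)$, then $F_N(s)\le2E_N(s)$ and $F_N(\Gamma(s))\ge E_N(s)^d$.
\end{lemma}

\begin{proof}
We use induction on $m$, noting that the last $m-1$ coordinates of $\Gamma(s)$ are $\Gamma(s')$. The cases $m=0$ and $N=1$ are clear, and even $N$ follows from \eqref{eq:low}. Let $N=2M+1\ge3$.

If $s_1\ge1/2$, then $F_N(s)=F_{M+1}(s')\le2\min(s_1,E_{M+1}(s'))$. Otherwise $F_N(s)=F_M(s')\le2E_M(s')$. This proves the first inequality.

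If $s_1\ge\rho_1/2$, then $F_N(\Gamma(s))=F_{M+1}(\Gamma(s'))\ge E_{M+1}(s')^d\ge E_N(s)^d$. Otherwise $s_1<\rho_1=E_1(s')\le E_M(s')$. Then $E_N(s)=E_M(s')$ and $F_N(\Gamma(s))=F_M(\Gamma(s'))$, and the second inequality follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:lex} to the components $a^l_i$ of the maps from Proposition~\ref{pr:corners}, for all the given families, and to the indicators of the given sets. Identify $K$ with $|C|$. On a simplex, $a^l_i\approx E_{N(l,i)}$. By compactness of the cube, each of these two functions majorizes a gauge of the other.

Let $I$ be the ideal generated by those tuples $(N(l,1),\dots,N(l,k))$ which have no zero entry. On this simplex put $V_\delta=V^I_\delta$, and define $W_\delta$ by the same formula with $E$ in place of $F$. By Proposition~\ref{pr:corners} there is one gauge $\varphi$ such that, on all simplices,
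\[
S_\delta\subset W_{\varphi(\delta)}\quad\text{and}\quad W_\delta\subset S_{\varphi(\delta)}.
\]

Let $d=\max(\dim K,1)$. Choose an increasing definable homeomorphism $\kappa$ of $[0,1]$ equal to $\varphi^{-1}(\sqrt t)^{1/d}$ near $0$. For small $t$ we have $\kappa(\varphi(t))^d\ge t$ and $\varphi(\kappa(t/2))\ge t$. Put $H(s)=\Gamma(\kappa(s))$. Lattice polynomials commute with $\kappa$, so Lemma~\ref{le:compare} and $\Gamma(s)\ge s$ give
\[
F_N\circ H\ge(\kappa\circ E_N)^d,\qquad E_N\circ H\ge\kappa\circ E_N\ge\kappa(F_N/2).
\]
Therefore, for small $\delta$,
\[
H(S_\delta)\subset H(W_{\varphi(\delta)})\subset V_\delta,\qquad
H(V_\delta)\subset W_{\kappa(\delta/2)}\subset S_{\varphi(\kappa(\delta/2))}\subset S_\delta.\qedhere
\]
\end{proof}

\section{Basic conditions and regularity}\label{sec:basic}

Now $k=1$. The \emph{restriction} of a family $S_\delta$ in an $m$-simplex $\Lambda$ to a facet is $(S_\delta)_j=\overline{S_\delta}\cap\Lambda_j$. Restrictions can be iterated. The basic conditions of \cite{BGV}, required for small $\delta$, are as follows.
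\begin{enumerate}[(A)]
\item A non-empty $S_\delta$ has non-empty restrictions $(S_\delta)_j$ for all $j>0$.
\item The equality $(S_\delta)_0=\Lambda_0$ holds only when $S_\delta=\Lambda$.
\item The restrictions $(S_\delta)_{i,j}$ and $(S_\delta)_{j,i}$ agree unless $\{i,j\}=\{0,1\}$.
\item Unless the sets $S_\delta$ are empty, their interiors cover $\Lambda$.
\item The interior of $S_\delta$ and its boundary in $\Lambda$, when non-empty, are regular cells of dimensions $m$ and $m-1$.
\end{enumerate}
Here $X$ is a regular cell if $(\overline X,X)$ is homeomorphic to a closed ball with its interior. A condition holds \emph{hereditarily} if it also holds for all iterated restrictions.

\begin{lemma}\label{le:basic}
If $f\approx E_N$ on $\Delta$, then $\{f\ge\delta\}$ satisfies {\rm(A)--(D)} hereditarily. Its restriction to a facet is a family of the same form, defined by the restriction of $\hat f$ to the corresponding facet of the cube.
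\end{lemma}

\begin{proof}
The values of $\hat f$ at local maxima form a countable definable set, hence a finite one. So for small $\delta$ the closure of $\{f\ge\delta\}$ in the cube is $\{\hat f\ge\delta\}$. Fixing a variable of a lex-monotone function gives a lex-monotone function. This proves the second statement, so heredity is automatic.

If $N\ge1$, then $\hat f$ is positive at $(1,\dots,1)$ and on the open cube, which gives (A) and (D). If $(S_\delta)_0=\Delta_0$, then $\hat f(0)>0$, so $N=2^m$ and (B) follows. For $\{i,j\}\ne\{0,1\}$, both orders of restriction lead to the same face of the cube, which gives (C).
\end{proof}

\begin{lemma}\label{le:fibres}
Let $\dim K\le3$. In Theorem~\ref{th:lex}, for a function $f$, one can require in addition that on each $3$-simplex $\hat f(s_1,0,s_3)$ is weakly monotone in $s_1$ for every $s_3$.
\end{lemma}

\begin{proof}
Apply the theorem and identify $K$ with $|C|$. For each $3$-simplex $\Delta$ put $g(s_1,s_3)=\hat f(s_1,0,s_3)$. Decompose the open square into cells $Z$, cylindrically over $s_3$, so that $g$ is monotone in $s_1$ on each cell. Apply the theorem again, to $f$, to the functions $s_1$ extended by zero, and to the indicators of the old simplices and of the sets $\Delta_Z=\{(s_1,s_3)\in Z\}$.

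Let $\Lambda\subset\Delta_Z$ be a new $3$-simplex with cubical coordinates $r_1,r_2,r_3$, and let $e$ be the edge joining its last two vertices. If $e\not\subset[v_2,v_3]$, then $f|_\Delta$ extends continuously to $e$, and the functions in question are constant. So let $e\subset[v_2,v_3]$. For $p\in e$ let $\theta_p(u)$ be the value of $\hat s_1$ at $r=(u,0,r_3(p))$. The function in question is $g(\theta_p(u),s_3(p))$. For all but finitely many $p$, the values of $\theta_p$ lie in the closure of the fibre of $Z$ over $s_3(p)$. Monotonicity passes to limits, so it suffices to show that $\theta_p$ is monotone.

If it is not, there are $0<a<b<c<1$, an interval $J\subset e$, and an interval of numbers $\theta$ each of which strictly separates $\theta_p(b)$ from both $\theta_p(a)$ and $\theta_p(c)$, for all $p\in J$. Choose $\theta$ so that the convex set $\Pi=\Delta\cap\{s_1=\theta\}$ meets $\partial\Lambda$ in dimension at most one. Choose $p\in J$ outside the closure of $\Pi\cap\partial\Lambda$. Then the intersection of $\Pi$ with a small ball about $p$ is connected and misses $\partial\Lambda$. It also misses $\Lambda\cap\{r_1=b\}$, along which $s_1$ tends to $\theta_p(b)\neq\theta$. Yet, by the intermediate value theorem, it meets both $\Lambda\cap\{r_1<b\}$ and $\Lambda\cap\{r_1>b\}$. This is a contradiction.
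\end{proof}

\begin{lemma}\label{le:E}
Let $m\le3$ and $f\approx E_N$. If $m=3$, assume the monotonicity of Lemma~\ref{le:fibres}. Then $\{f\ge\delta\}$ satisfies {\rm(E)}.
\end{lemma}

\begin{proof}
Assume $0<N<2^m$, the other cases being trivial, and put $L=\{\hat f=\delta\}$. By Hardt triviality, for small $\eps>\delta$ the set $X_\eps=\{0<\hat f<\eps\}$ is homeomorphic to $L\times(0,\eps)$, compatibly with the boundary of the cube. So $L$ is a triangulable homology manifold with boundary, of dimension $m-1\le2$. Hence it is a manifold, with $\partial L=L\cap\partial[0,1]^m$.

The set $Y_\eps=\{0<E_N<\eps\}$ is contractible: shrink it by homotheties into $[0,\eps/2]^m$, then move linearly to $(\eps/2,\dots,\eps/2)$. For suitable $\eps',\eps''$ the homotopy equivalence $X_{\eps''}\subset X_\eps$ factors through $Y_{\eps'}$. So $L$ is contractible, and is therefore a closed ball.

The non-trivial fibres of $\beta$ are the facet $\{s_m=0\}$ and, for $m=3$, the segments $\{s_2=0,\ s_3=c\}$. Each meets $L$ in an arc, a point or the empty set. For the facet this follows from \eqref{eq:high} and the preceding argument in dimension $m-1$. For the segments it follows from monotonicity. Thus $\beta|_L$ is injective for $m\le2$. For $m=3$ it only collapses disjoint arcs of the circle $\partial L$. The quotient of the circle is then a circle, and the monotone quotient map extends to a self-map of the disk which is a homeomorphism of the interior. So $\beta(L)$ is a ball whose interior is $\{f=\delta\}$ and whose boundary lies in $\partial\Delta$.

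Triangulate the pair $(\overline\Delta,\beta(L))$. In dimensions at most three, triangulated balls are piecewise linear balls and the piecewise linear Sch\"onflies theorem holds \cite{Moise}. Hence $\beta(L)$ divides $\overline\Delta$ into two balls. Their interiors must be the non-empty open sets $\{f>\delta\}$ and $\{f<\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regular}]
By \cite[Lemma 4.6]{BGV}, there is a definable $f:K\to[0,1]$ with $S_\delta=\{f\ge\delta\}$ for small $\delta$. The proof of Theorem~\ref{th:main} then works with the single function $a^1=f$ and any triangulation given for $f$ by Theorem~\ref{th:lex}. Apply Lemmas~\ref{le:basic}, \ref{le:fibres} and~\ref{le:E}.
\end{proof}

\section{The number of models}\label{sec:optimal}

A \emph{flag} of an $m$-simplex is an arbitrary enumeration $w=(w_0,\dots,w_m)$ of its vertices. Restrict a family successively to the faces obtained by deleting $w_m,w_{m-1},\dots,w_1$. The flag is \emph{positive} if the result is non-empty for small $\delta$, and \emph{negative} otherwise. These signs are invariant under topological equivalence.

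Define $x(w)\in\{0,1\}^m$ by setting $x_j=1$ exactly when the vertex of index $j$ occurs in $w$ before all vertices of smaller index. A family has \emph{Boolean type} $\psi$ if $\psi$ is a monotone decreasing Boolean function, and $w$ is positive exactly when $\psi(x(w))=1$. Every family satisfying (A)--(D) hereditarily has a Boolean type \cite[Definition 6.2, Remark 6.3, Lemma 6.5]{BGV}. Put
\[
\operatorname{rank}\psi=1+\max\{\nu(x)\mid\psi(x)=1\},\qquad\operatorname{rank}0=0.
\]

Signs can be computed as limits. Since the frontier of a definable set has smaller dimension than the set, a bounded definable function $g$ on a simplex has a limit at all points of a facet outside a subset of smaller dimension. Iterating along $w$, we obtain a number $g\langle w\rangle$. This operation commutes with substitution into continuous functions. By the same dimension count, outside a subset of smaller dimension in each face, the restriction of $\{g\ge\delta\}$ lies between the sets where the limit is $>\delta$ and $\ge\delta$. So $w$ is positive for $\{g\ge\delta\}$ exactly when $g\langle w\rangle>0$.

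\begin{proposition}\label{pr:rank}
Consider a triangulation of $\overline\Delta$ compatible with its faces. If the family $\{E_N\ge\delta\}$ has a Boolean type on every $m$-simplex, then one of these types has rank $N$.
\end{proposition}

\begin{proof}
Assume $0<N<2^m$, the other cases being trivial. Write $N=\nu(n_1,\dots,n_m)$. We divide $\{0,\dots,m\}$ into \emph{blocks} $[p_l,p_{l+1})$, $0\le l\le q$. Let $p_0=0$, and let $p_1$ be the second smallest $j$ with $n_j=1$. For $l\ge1$ let $p_{l+1}$ be the least $j\ge p_l+2$ with $n_j=1$. When the required $j$ does not exist, take $m+1$ and stop. Let $e_l$ be the largest $j$ in block $l$ with $n_j=1$. Thus $e_0\ge1$, and $e_l\in\{p_l,p_l+1\}$ for $l\ge1$.
\medskip

\noindent(1)\quad\emph{Choice of the simplex.}
Let $D_j$ be the closed face of $\overline\Delta$ spanned by $v_j,\dots,v_m$. By descending induction we construct simplices $\sigma_l$ of the triangulation, of full dimension in $D_{p_l}$, with vertices $u_{p_l},\dots,u_m$, and flags $\omega_l$ of $\sigma_l$ for $l\ge1$. Start with $\sigma_{q+1}$ and $\omega_{q+1}$ empty.

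Put $p=p_l$ and $p'=p_{l+1}$. Let $u$ be a vertex outside $\sigma_{l+1}$ which spans with it a simplex in $D_p$. For dimension reasons that simplex misses $D_{p'}$, so $T_{p'-1}>0$ on it. Label $u$ by the least $j\in[p,p')$ with $(t_j/T_{p'-1})\langle\omega_{l+1},u\rangle>0$.

We use the parity argument of Sperner's lemma. We claim that for $p\le j<p'$ an odd number of full-dimensional simplices in $D_j$ contain $\sigma_{l+1}$ as a face and have the labels $j,\dots,p'-1$ on their other vertices. For $j=p'-1$ there is exactly one. For smaller $j$, consider the simplices of codimension one in $D_j$ containing $\sigma_{l+1}$ as a face, with labels $j+1,\dots,p'-1$. The only facet of $D_j$ in which they can lie is $D_{j+1}$. A full-dimensional simplex has one such face if it has all the labels, and zero or two otherwise. Counting incidences proves the claim.

Take $\sigma_l$ as in the claim for $j=p$, with $u_a$ the vertex labelled $a$. For $l\ge1$, let $\omega_l$ be $(\omega_{l+1},u_{e_l},u_{e_l+1},\dots,u_{p'-1})$, followed by $u_p$ if $p<e_l$. Put $\Lambda=\sigma_0$, and let $\psi$ be the Boolean type on $\Lambda$.
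\medskip

\noindent(2)\quad\emph{Signs of flags.}
For a flag $w$ of $\Lambda$, let $y_j=1$ if $s_j\langle w\rangle=0$, and $y_j=0$ otherwise; here $s_j$ are the coordinates of $\Delta$. Then $w$ is positive exactly when $\nu(y)<N$.

Suppose that $w$ begins with $(\omega_{l+1},u_a)$, where $a$ is in block $l$. The functions $t_j/T_{p'-1}$ are continuous outside $D_{p'}$, so their limits along $w$ are the ones used for the label of $u_a$. Hence $y_j=0$ for $a<j<p'$, and $y_a=1$ if $a\ge1$. If $w$ begins with $\omega_l$, then also $y_p=1$, since $s_p$ extends continuously by zero to $\sigma_l$. By descending induction, $y_j=n_j$ for all $j\ge p_l$ whenever $w$ begins with $\omega_l$.

Call an initial segment of a flag positive or negative if all its completions are so, and \emph{mixed} otherwise. Comparing the digits of $\nu(y)$ and $N$, we get:
\begin{equation}\label{eq:signs}
\begin{gathered}
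(\omega_{l+1},u_a)\ \text{is positive for $a<e_l$ and negative for $a>e_l$,}\\
(\omega_1,u_{e_0})\ \text{is negative.}
\end{gathered}
\end{equation}
In particular, $\omega_1$ and all its initial segments are mixed.
\medskip

\noindent(3)\quad\emph{The order of the vertices.}
Let $\iota(u)$ be the index of a vertex in the order of $\Lambda$. For an initial segment $\omega$, let $\mu$ be its least index ($m+1$ if $\omega$ is empty), and let $X(\omega)$ be the set of $x(w)$ over all completions $w$. This is a subcube in which the $x_j$ with $j\ge\mu$ are fixed and the others are free. If $\iota(u)>\mu$, then $X(\omega,u)=X(\omega)$. If $\iota(u)=a<\mu$, then $X(\omega,u)$ is cut out of $X(\omega)$ by $x_j=0$ for $a<j<\mu$, and by $x_a=1$ when $a\ge1$. Monotonicity of $\psi$ therefore gives the following rule.

\smallskip
$(*)$\quad Let $\omega'$ extend $\omega$, and let its vertex $u$ of least index lie outside $\omega$. If $(\omega,u)$ is negative, so is $\omega'$. If $\omega'$ is positive, so is $(\omega,u)$.
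\smallskip

Take $\omega=\omega_{l+1}$, and call a vertex $u$ of block $l$ positive, negative or mixed according to $(\omega,u)$. Since $\omega$ is mixed, positive and negative vertices have index less than $\mu$. If $u$ is positive and $u'$ in the same block has smaller index, then $(*)$ applied to $(\omega,u,u')$ shows that $u'$ is positive. So the positive vertices come first in the block.

Let $l\ge1$ and let $u=u_{e_l}$ be the mixed vertex. It precedes the negative ones. Otherwise, by $(*)$, the initial segment of $\omega_l$ ending with the last negative vertex would be negative. We also have $\iota(u)<\mu$. This is clear if there is a negative vertex or if $\omega$ is empty. In the remaining case the block consists of $u$ and a positive vertex $u'$, and $\iota(u)>\mu$ would give $X(\omega_l)=X(\omega,u')$, although $\omega_l$ is mixed.

Thus each block precedes all later blocks, so the vertices of block $l$ have indices in $[p_l,p_{l+1})$. Moreover, \eqref{eq:signs} remains true with $u_a$ replaced by the vertex of index $a$, and $X(\omega_l)=\{x\mid x_j=n_j\ \text{for}\ j\ge p_l\}$.
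\medskip

\noindent(4)\quad\emph{The rank.}
Let $\nu(x)\ge N$. If $x_j=n_j$ for all $j\ge e_0$, the last part of \eqref{eq:signs} gives $\psi(x)=0$. Otherwise let $a$ be the largest position with $x_a\ne n_a$. Then $x_a=1$ and $a>e_l$ in the block $l$ containing $a$, so again $\psi(x)=0$. Finally, the point with $\nu(x)=N-1$ falls under the case $l=0$, $a=e_0-1$ of \eqref{eq:signs}, so there $\psi(x)=1$. Hence $\operatorname{rank}\psi=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:optimal}]
Obtain $K'$ from $\overline\Delta$ by attaching, to each closed face of dimension at most $m-2$, a cone with its own new apex. Every triangulation of $K'$ is compatible with the faces of $\Delta$. Indeed, $\overline\Delta$ is the closure of the union of the $m$-simplices. The closed faces of dimension at most $m-2$ are its intersections with the closures of the components of $K'\setminus\overline\Delta$. The facets are the components of the rest of $\partial\Delta$.

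Let $K$ be the disjoint union of copies of $K'$ indexed by $N=0,\dots,2^m$. In the $N$-th copy let $S_\delta$ be the closure of $\Delta\cap\{E_N\ge\delta\}$. By Proposition~\ref{pr:rank}, any triangulation as in the theorem has $m$-simplices with Boolean types of all ranks $0,\dots,2^m$. The traces on them are pairwise non-equivalent.
\end{proof}

\section{Two examples}\label{sec:examples}

Let $K=[0,1]^3\cup([-1,0]\times\{0\}\times[0,1])$, with coordinates $x,y,z$, and put $\theta=x/(x+y)$ on the open cube. The segment $\{x=y=0\}$ is a subcomplex of every triangulation of $K$.

Equivalence is called \emph{strong} in \cite{BGV} if, in addition, for each small $\delta$ some face-preserving homeomorphism carries $S_\delta$ onto $V_\delta$. It is obtained there in dimension two.

\begin{example}
Let $S_\delta$ be the closure of $\{z(1+\theta)\ge\delta\}$. In any triangulation, let $e$ be the edge on the $z$-axis ending at the origin. For small $\delta$, the surface $\{z(1+\theta)=\delta\}$ meets the $2$-skeleton in dimension at most one, and its closure meets the axis in $[\delta/2,\delta]\subset e$. So for some $3$-simplex $\Lambda$, the closure of the boundary of $S_\delta$ in $\Lambda$ meets the open edge $e$ in an infinite compact set.

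No model has this property. The boundary of $\{F_N\ge\delta\}$ lies in the planes $T_j=\delta$, $t_0=t_1$ and $t_0+t_1=t_2$. The only edge contained in one of these planes is $[v_2,v_3]$. The closure of the boundary meets this edge in an infinite set only for $N=3$ and $N=7$, and that set accumulates at $v_2$ and at $v_3$ respectively. Hence no triangulation makes all the traces strongly equivalent to models.
\end{example}

\begin{example}
Let $k=2$, and let $S_\delta$ be the closure of
\[
\Bigl\{z\Bigl(\frac{1+\theta}{\delta_1}+\frac{2-\theta^2}{\delta_2}\Bigr)\ge1\Bigr\}.
\]
Fix a triangulation. In the coordinates $(\theta,z,x+y)$, the closure of the part of the $2$-skeleton in the open cube meets $\{x+y=0\}$ in dimension at most one. So for generic $(\theta_0,z_0)$, a set $\{|\theta-\theta_0|<\eps,\ |z-z_0|<\eps,\ 0<x+y<\eps\}$ lies in a single $3$-simplex $\Lambda$. Take $\theta_0>1/2$ and $z_0$ small.

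In the open cube the boundary of $S_\delta$ is a surface $z=Z(\theta)$, and $Z$ has a strict minimum at $\theta=\delta_2/(2\delta_1)$. Choose $\delta$ so that the minimum is attained at $\theta_0$ and equals $z_0$; then $\delta=O(z_0)$. At each point $(0,0,z)$ with $z$ slightly larger than $z_0$, the boundary of $S_\delta$ in $\Lambda$ has two separate sheets. So it is not a regular cell, and the regularity statement of Theorem~\ref{th:regular} has no analogue for two parameters.
\end{example}

\end{document}
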